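\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Lipschitz regularity in transmission problems]{A short proof of Lipschitz regularity\\ for linear transmission systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli, Kim and Shahgholian showed that a solution $u:B_1\subset\R^n\to\R^m$ of the elliptic system
\[
\ddiv((A+(B-A)\chi_D)\nabla u)=0,
\]
with $A$ Dini continuous, is Lipschitz in $B_{1/2}$ as soon as $\nabla u$ is bounded on $D$, however rough $D$ may be. We give a short proof of this theorem and of its parabolic version. It needs only $L^2$ estimates, and rests on comparing the density of $D$ with the oscillation of $\nabla u$ at a single scale.
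\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this note is the transmission problem
\begin{equation}\label{eq:ell}
\ddiv(\cA\nabla u)=0\quad\text{in }B_1,\qquad \cA=A+(B-A)\chi_D,
\end{equation}
which models a medium $A$ containing an inclusion $D$ of another medium $B$. When the coefficients and the interface $\partial D$ are sufficiently regular, solutions are Lipschitz; see \cite{LN}, and \cite{Dong} for a proof by Campanato's method. Figalli, Kim and Shahgholian \cite{FKS} discovered that no regularity of $\partial D$ is needed if $\nabla u$ is known to be bounded on $D$.

Their proof adapts a method developed for obstacle-type problems in \cite{ALS,FS14}. It starts from a $BMO$ estimate for $\nabla u$, and uses $L^p$ theory to show that the density of $D$ decays from one scale to the next while the average of $\nabla u$ is large. The resulting decay rate is then shown to be a Dini modulus, so that the pointwise $C^1$ estimate of \cite{Li} applies.

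We show that none of these steps is needed. On a given ball, let $P$ be the average of $\nabla u$, let $E$ be its $L^2$ mean oscillation, and let $\delta^2$ be the density of $D$. If $|\nabla u|\le1$ on $D$, the triangle inequality gives
\[
|P|\,\delta\le\delta+E.
\]
On the other hand, the error that $D$ causes in the usual decay estimate for $E$ is of size $\delta$. If $\delta$ is small compared with $E$, this error is absorbed. If it is not, the inequality above bounds $P$ directly.

The principle at work here is Chipot and Evans' linearisation at infinity \cite{CE}: for a gradient bound, a problem only has to be regular where the gradient is large. It was extended in \cite{GMo}, and to parabolic systems in \cite{KM,Bog}. Freezing the coefficients is Campanato's classical device, and the observation that a large slope forces $D$ to be thin goes back to \cite{ALS,FS14,FKS}. What we add is the remark that \eqref{eq:ell} can be treated by the principle of \cite{CE}, and the reduction of the argument to one almost monotone quantity (Lemma~\ref{lem:mono}). No result from these papers is used.

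\subsection{Definitions and standing assumptions}
We write $B_r(z)$ for balls in $\R^n$, and $Q_r(Z)=B_r(z)\times(s-r^2,s)$ for the cylinder at $Z=(z,s)\in\R^{n+1}$. The centre is omitted when it is the origin. The parabolic distance is $d_p((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$. Along with \eqref{eq:ell} we consider
\begin{equation}\label{eq:par}
\partial_tu=\ddiv(\cA\nabla u)\quad\text{in }Q_1,\qquad \cA=A+(B-A)\chi_D,
\end{equation}
where $\nabla$ and $\ddiv$ act in the space variables. A weak solution is an $\R^m$-valued distributional solution that belongs to $W^{1,2}(B_1)$ in the case of \eqref{eq:ell}, and to $L^\infty(-1,0;L^2(B_1))\cap L^2(-1,0;W^{1,2}(B_1))$ in the case of \eqref{eq:par}.

The coefficients $A=(a_{ij}^{\alpha\beta})$ and $B=(b_{ij}^{\alpha\beta})$ are measurable, and satisfy the hypotheses of \cite{FKS}:
\begin{enumerate}[(i)]
\item (Ellipticity and boundedness) For some $\lambda\in(0,1)$ and all $\xi\in\R^{mn}$,
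\begin{equation}\label{eq:struct}
a_{ij}^{\alpha\beta}\xi^i_\alpha\xi^j_\beta\ge\lambda|\xi|^2,\qquad |a_{ij}^{\alpha\beta}|\le\lambda^{-1},
\end{equation}
and the same holds for $B$ (hence also for $\cA$).
\item (Dini continuity of $A$) For some $\Lambda>0$ and some non-decreasing $\omega:(0,1]\to(0,\infty)$ with $\int_0^1\omega(r)\,\frac{dr}r<\infty$,
\begin{equation}\label{eq:dini}
|a_{ij}^{\alpha\beta}(x)-a_{ij}^{\alpha\beta}(y)|\le\Lambda\,\omega(|x-y|)\quad\text{if }0<|x-y|\le1.
\end{equation}
For \eqref{eq:par}, the distance in \eqref{eq:dini} is $d_p$.
\end{enumerate}
A constant is \emph{universal} if it depends only on $n$, $m$, $\lambda$, $\Lambda$ and $\omega$. The letter $C$ denotes universal constants that may change from line to line.

\subsection{Main results}
The following are Theorems 1.1 and 1.2 of \cite{FKS}. There $D$ is open; here it is any measurable set.

\begin{theorem}\label{thm:ell}
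Assume {\rm(i)} and {\rm(ii)}. Every weak solution $u$ of \eqref{eq:ell} with $\nabla u\in L^\infty(B_1\cap D)$ belongs to $W^{1,\infty}(B_{1/2};\R^m)$, and
\[
\norm{\nabla u}_{L^\infty(B_{1/2})}\le C\left(\norm{u}_{L^2(B_1)}+\norm{\nabla u}_{L^\infty(B_1\cap D)}\right)
\]
with $C$ universal.
\end{theorem}

\begin{theorem}\label{thm:par}
Assume {\rm(i)} and {\rm(ii)} in $Q_1$. Every weak solution $u$ of \eqref{eq:par} with $\nabla u\in L^\infty(Q_1\cap D)$ has a representative such that, for all distinct $X,Y\in Q_{1/2}$,
\[
\frac{|u(X)-u(Y)|}{d_p(X,Y)}\le C\Big(\esssup_{-1<t<0}\norm{u(\cdot,t)}_{L^2(B_1)}+\norm{\nabla u}_{L^\infty(Q_1\cap D)}\Big)
\]
with $C$ universal.
\end{theorem}

\subsection{Organisation of the paper}
Sections~\ref{sec:ell} and~\ref{sec:par} contain the two proofs, and Section~\ref{sec:disc} comments on them. Apart from Lebesgue's differentiation theorem, we use only three textbook facts: Caccioppoli's inequality, and the energy and interior estimates for systems with constant coefficients. They are recalled in the Appendix.

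\section{Proof of Theorem~\ref{thm:ell}: elliptic case}\label{sec:ell}

Since the system is linear, we may assume that
\begin{equation}\label{eq:normal}
\norm{u}_{L^2(B_1)}\le1\qquad\text{and}\qquad|\nabla u|\le1\quad\text{a.e. in }B_1\cap D.
\end{equation}
Fix $z\in B_{1/2}$. For $0<r\le\frac18$, let $P(r)$ be the average of $\nabla u$ over $B_r(z)$, and set
\begin{gather*}
\norm{g}_r=\Big(\frac1{|B_r|}\int_{B_r(z)}|g|^2\,dx\Big)^{1/2},\\
E(r)=\norm{\nabla u-P(r)}_r=\min_{\xi\in\R^{mn}}\norm{\nabla u-\xi}_r,\qquad \delta(r)=\norm{\chi_D}_r\le1.
\end{gather*}
Note that
\begin{equation}\label{eq:shrink}
\norm{g}_{\theta r}\le\theta^{-n/2}\norm{g}_r\qquad\text{for }0<\theta\le1.
\end{equation}
By \eqref{eq:normal} we have $|P(r)|\chi_D\le\chi_D+|\nabla u-P(r)|$ a.e. Taking norms, we obtain the key inequality
\begin{equation}\label{eq:key}
|P(r)|\,\delta(r)\le\delta(r)+E(r).
\end{equation}

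We begin with the standard decay estimate for $E$.

\begin{lemma}\label{lem:decay}
There are universal constants $\theta\in(0,\frac12]$ and $C_0>0$ such that, for $0<r\le\frac18$,
\begin{equation}\label{eq:decay}
E(\theta r)\le\tfrac12E(r)+C_0\big(\omega(r)\norm{\nabla u}_r+\delta(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq:ell} as $\ddiv(A(z)\nabla u)=\ddiv G$, where
\[
G=(A(z)-A)\nabla u+(A-B)\chi_D\nabla u .
\]
Let $w\in W^{1,2}_0(B_r(z);\R^m)$ solve $\ddiv(A(z)\nabla w)=\ddiv G$. The energy estimate (Lemma~\ref{lem:A1}(b)), together with \eqref{eq:struct}, \eqref{eq:dini} and \eqref{eq:normal}, gives
\begin{equation}\label{eq:w}
\norm{\nabla w}_r\le\lambda^{-1}\norm{G}_r\le C\big(\omega(r)\norm{\nabla u}_r+\delta(r)\big).
\end{equation}
In $B_r(z)$, the map $u-w$ solves the homogeneous system with constant coefficients $A(z)$. Hence so does each column of
\[
h=\nabla(u-w)-P(r),
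\]
and $\norm{h}_r\le E(r)+\norm{\nabla w}_r$. Since $\nabla u=P(r)+h+\nabla w$, the interior estimate (Lemma~\ref{lem:A1}(c)) and \eqref{eq:shrink} give, for any $\theta\in(0,\frac12]$,
\begin{align*}
E(\theta r)&\le\osc_{B_{\theta r}(z)}h+\norm{\nabla w}_{\theta r}\\
&\le C\theta\big(E(r)+\norm{\nabla w}_r\big)+\theta^{-n/2}\norm{\nabla w}_r,
\end{align*}
with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le\frac12$, and use \eqref{eq:w}.
\end{proof}

With this $\theta$, define
\[
\Phi(r)=|P(r)|+KE(r),\qquad K=2\theta^{-n/2}+2,
\]
so that $\norm{\nabla u}_r\le\Phi(r)\le(1+K)\norm{\nabla u}_r$. The next lemma says that $\Phi$ is almost monotone above a universal level.

\begin{lemma}\label{lem:mono}
There are universal constants $C_1$ and $M$ such that, for $0<r\le\frac18$,
\begin{equation}\label{eq:mono}
\Phi(\theta r)\le\big(1+C_1\omega(r)\big)\max\{\Phi(r),M\}.
\end{equation}
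\end{lemma}

\begin{proof}
Let $C_1=KC_0$ and $M=1+(K+2)C_1$. By \eqref{eq:shrink} and the choice of $K$,
\[
|P(\theta r)|\le|P(r)|+\norm{\nabla u-P(r)}_{\theta r}\le|P(r)|+\big(\tfrac K2-1\big)E(r).
\]
Adding $K$ times \eqref{eq:decay}, we get
\begin{equation}\label{eq:step}
\Phi(\theta r)\le\big(1+C_1\omega(r)\big)\Phi(r)+C_1\delta(r)-E(r).
\end{equation}
There are two cases.

\smallskip
\emph{Case 1: $C_1\delta(r)\le E(r)$.} Then \eqref{eq:mono} is immediate from \eqref{eq:step}.

\smallskip
\emph{Case 2: $E(r)<C_1\delta(r)$.} Then $E(r)\le C_1$ and $\delta(r)>0$. Dividing \eqref{eq:key} by $\delta(r)$ gives $|P(r)|\le1+C_1$. Hence $\Phi(r)+C_1\le M$, and \eqref{eq:step} yields $\Phi(\theta r)\le(1+C_1\omega(r))M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $r_k=\theta^k/8$. Caccioppoli's inequality (Lemma~\ref{lem:A1}(a)) gives $\Phi(r_0)\le C$. The intervals $(r_j,2r_j)$ are disjoint and $\omega$ is non-decreasing, so
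\[
\sum_{j\ge0}\omega(r_j)\le\frac1{\log2}\int_0^1\frac{\omega(r)}r\,dr<\infty.
\]
Iterating \eqref{eq:mono}, we find that for every $k$
\[
|P(r_k)|\le\Phi(r_k)\le\exp\Big(C_1\sum_{j\ge0}\omega(r_j)\Big)\max\{\Phi(r_0),M\}\le C.
\]
For a.e.\ $z\in B_{1/2}$ we have $P(r_k)\to\nabla u(z)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:par}: parabolic case}\label{sec:par}

We may assume that $\norm{u}_{L^2(Q_1)}\le1$ and that $|\nabla u|\le1$ a.e.\ in $Q_1\cap D$. Fix $Z\in Q_{3/4}$. For $0<r\le\frac18$ we have $Q_r(Z)\subset Q_{7/8}$, and we define $\norm{\cdot}_r$, $P(r)$, $E(r)$ and $\delta(r)$ as before, now averaging over $Q_r(Z)$. Then \eqref{eq:key} is unchanged, and \eqref{eq:shrink} holds with $n+2$ in place of $n$.

\begin{lemma}\label{lem:decay-par}
There are universal constants $\theta\in(0,\frac12]$ and $C_0>0$ such that, for $0<r\le\frac18$,
\[
E(\theta r)\le\tfrac12E(r)+C_0\big(\omega(2r)\norm{\nabla u}_r+\delta(r)\big).
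\]
\end{lemma}

\begin{proof}
With $G=(A(Z)-A)\nabla u+(A-B)\chi_D\nabla u$, the system \eqref{eq:par} reads
\[
\ddiv(A(Z)\nabla u)-\partial_tu=\ddiv G.
\]
Let $w$ solve this equation in $Q_r(Z)$ with zero initial and lateral data. Since $d_p(\cdot,Z)\le2r$ in $Q_r(Z)$, Lemma~\ref{lem:A2}(b) gives
\[
\norm{\nabla w}_r\le\lambda^{-1}\norm{G}_r\le C\big(\omega(2r)\norm{\nabla u}_r+\delta(r)\big).
\]
Each column of $h=\nabla(u-w)-P(r)$ solves the homogeneous parabolic system with coefficients $A(Z)$. Thus, by Lemma~\ref{lem:A2}(c), for any $\theta\in(0,\frac12]$,
\begin{align*}
E(\theta r)&\le\osc_{Q_{\theta r}(Z)}h+\norm{\nabla w}_{\theta r}\\
&\le C\theta\big(E(r)+\norm{\nabla w}_r\big)+\theta^{-(n+2)/2}\norm{\nabla w}_r .
\end{align*}
It remains to fix $\theta$ so that $C\theta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
We first bound $\nabla u$. Let $\Phi=|P|+KE$ with $K=2\theta^{-(n+2)/2}+2$. The proof of Lemma~\ref{lem:mono} used only \eqref{eq:shrink}, \eqref{eq:key} and \eqref{eq:decay}. With Lemma~\ref{lem:decay-par} in place of \eqref{eq:decay}, it gives
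\[
\Phi(\theta r)\le\big(1+C_1\omega(2r)\big)\max\{\Phi(r),M\}.
\]
Let $r_k=\theta^k/8$. As before $\sum_j\omega(2r_j)\le C$, and $\Phi(r_0)\le C$ by Lemma~\ref{lem:A2}(a). Hence $|P(r_k)|\le C$ for all $k$. By Lebesgue's differentiation theorem for parabolic cylinders, $|\nabla u|\le C$ a.e.\ in $Q_{3/4}$. Setting $H=\cA\nabla u$, we therefore have
\begin{equation}\label{eq:H}
\partial_tu=\ddiv H,\qquad|\nabla u|+|H|\le C\qquad\text{in }Q_{3/4}.
\end{equation}

The regularity in time follows from \eqref{eq:H} by a standard argument. Take distinct points $X=(x,t)$ and $Y=(y,s)$ in $Q_{1/2}$, and let $\rho=d_p(X,Y)/5<\frac14$. Choose $0\le\eta\in C_c^\infty(B_\rho(x))$ with $\int\eta=1$ and $\int|\nabla\eta|\le C/\rho$, and put $U(\tau)=\int u(\cdot,\tau)\,\eta$. If $u$ and $H$ are smooth, then \eqref{eq:H} gives $|U'|=|\int H\nabla\eta|\le C/\rho$, and so
\begin{align*}
|u(X)-u(Y)|&\le|u(X)-U(t)|+|U(t)-U(s)|+|U(s)-u(Y)|\\
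&\le C\rho+C\frac{|t-s|}\rho+C(\rho+|x-y|)\le C\,d_p(X,Y).
\end{align*}
This computation takes place in a compact subset of $Q_{3/4}$, where \eqref{eq:H} is preserved by mollification in $(x,t)$. In general, we apply it to the mollifications of $u$ and $H$ and pass to the limit. The estimate then holds for all Lebesgue points $X,Y\in Q_{1/2}$ of $u$, which gives the required representative.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Why the density need not be tracked}
If one bounds $E$ in \eqref{eq:key} by a $BMO$ estimate, one only learns that $\delta\le C/|P|$ for large $|P|$. This does not make $\delta$ summable over the scales, and a separate decay argument is then required, as in \cite{FKS}. Keeping $E$ in \eqref{eq:key} gives instead $\delta\le2E/|P|$ for $|P|\ge2$, an error that the decay of $E$ absorbs. The weight $K$ lets the same decay pay for the drift of $P$. Thus the Dini condition enters only through the convergence of $\prod_j(1+C_1\omega(r_j))$.

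\subsection{The role of the inclusion}
The equation inside $D$ plays almost no part. Suppose that $u\in W^{1,2}(B_1;\R^m)$ satisfies, for some measurable $F$ and some $L>0$,
\[
\ddiv(A\nabla u)=\ddiv F,\qquad|F|\le L\chi_{\{|\nabla u|\le L\}}.
\]
Normalise so that $\norm{u}_{L^2(B_1)}+L=1$, and take $D=\{|\nabla u|\le L\}$ and $G=(A(z)-A)\nabla u+F$. Then Section~\ref{sec:ell} applies as written, using Caccioppoli's inequality with a bounded right-hand side, and gives
\[
\norm{\nabla u}_{L^\infty(B_{1/2})}\le C\big(\norm{u}_{L^2(B_1)}+L\big).
\]
In particular $B$ need not be elliptic, and the flux in $D$ may be any bounded field.

\appendix

\section{Technical tools}

We record the classical facts used above; see \cite[Chapters 3--5]{GM} for elliptic systems, and \cite{Cam} and \cite[Chapter 3]{LM} for parabolic ones. Here $\cA$ is measurable, $A_0$ is constant, both satisfy \eqref{eq:struct}, and $C$ depends only on $n$, $m$ and $\lambda$. As above, $\norm{\cdot}_r$ is the averaged $L^2$ norm on $B_r(z)$ or $Q_r(Z)$, and $\osc_Sh=\sup_{p,q\in S}|h(p)-h(q)|$.

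\begin{lemma}\label{lem:A1}\leavevmode
\begin{enumerate}[\rm(a)]
\item A weak solution of $\ddiv(\cA\nabla u)=0$ in $B_1$ satisfies
\[
\norm{\nabla u}_{L^2(B_{7/8})}\le C\norm{u}_{L^2(B_1)}.
\]
\item For $G\in L^2(B_r(z))$, the system $\ddiv(A_0\nabla w)=\ddiv G$ has a solution $w\in W_0^{1,2}(B_r(z))$, and $\norm{\nabla w}_r\le\lambda^{-1}\norm{G}_r$.
\item A distributional solution $h\in L^2(B_r(z))$ of $\ddiv(A_0\nabla h)=0$ is smooth, and $\osc_{B_{\theta r}(z)}h\le C\theta\norm{h}_r$ for $0<\theta\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:A2}\leavevmode
\begin{enumerate}[\rm(a)]
\item A weak solution of $\partial_tu=\ddiv(\cA\nabla u)$ in $Q_1$ satisfies
\[
\norm{\nabla u}_{L^2(Q_{7/8})}\le C\norm{u}_{L^2(Q_1)}.
\]
\item For $G\in L^2(Q_r(Z))$, the system $\ddiv(A_0\nabla w)-\partial_tw=\ddiv G$ has a weak solution in $Q_r(Z)$ with zero initial and lateral data, and $\norm{\nabla w}_r\le\lambda^{-1}\norm{G}_r$.
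\item A distributional solution $h\in L^2(Q_r(Z))$ of $\partial_th=\ddiv(A_0\nabla h)$ is smooth, and $\osc_{Q_{\theta r}(Z)}h\le C\theta\norm{h}_r$ for $0<\theta\le\frac12$.
\end{enumerate}
\end{lemma}

In both lemmas, (a) comes from testing with $\zeta^2u$ for a cut-off function $\zeta$ (after averaging in time, in the parabolic case). In (b), existence is the Lax--Milgram theorem or its parabolic version, and the estimate comes from testing with $w$. For (c), rescale to $r=1$, mollify, and apply Caccioppoli's inequality to the successive spatial derivatives of $h$; the system expresses time derivatives through these. Sobolev's embedding then bounds all derivatives of $h$ by a multiple of $\norm{h}_1$ on the ball or cylinder of radius $\frac12$.

\end{document}
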